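\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\E{\mathrm E}\def\P{\mathrm P}
\def\i{\mathrm i}\def\d{\mathrm d}\def\e{\mathrm e}
\def\1{{\bf 1}}\def\X{\mathfrak X}\def\vep{\varepsilon}
\def\cN{{\cal N}}\def\cK{{\cal K}}\def\cL{{\cal L}}\def\cP{{\cal P}}\def\cT{{\cal T}}

\begin{document}

\title{Minimax rates of disaggregation \\ for random-coefficient AR(1) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the density of a random AR(1) coefficient can be recovered from $n$
observations of the limit aggregated process, a mixed moving average driven by an infinitely divisible
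law $W$. The only assumption on $W$ is a finite moment of some positive order. Unless $W$ is compound
Poisson, the minimax risk for densities of smoothness $r$ is $\max\{\log n, YT\}^{-r}$, up to constant
factors in front and in $\log n$. Here $Y$ is the size of the largest jump in the sample and $T$ is the
highest frequency at which the characteristic function can be estimated; both are explicit in terms of
the L\'evy triplet. This gives $(\log n)^{-r}$ for Gaussian, $(\log n)^{-2r}$ for normal inverse Gaussian
and $\exp\{-\Theta(\sqrt{\log n})\}$ for Gamma noise. A polynomial rate is attainable if and only if $W$
is compound Poisson or its L\'evy tail is bounded below by a power. For regularly varying tails of index
$\alpha>1$ the pointwise minimax exponent is $r/(2r+1+\alpha)$.
\end{abstract}

\section{Introduction}

Consider $N$ independent AR(1) processes
$X_i^{(N)}(t)=a_iX_i^{(N)}(t-1)+\vep_i^{(N)}(t)$. The coefficients $a_i$ are independent copies of a r.v.\
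$a\in(-1,1)$ with distribution $\Phi$, and the innovations form a triangular array attracted to an infinitely
divisible (ID) law $W$. Philippe, Puplinskait\.e and Surgailis (2014) proved that, under mild conditions,
$\sum_{i\le N}X_i^{(N)}(t)$ converges to the mixed moving average
\begin{equation}\label{mix}
\X(t)=\sum_{s\le t}\int_{(-1,1)}x^{t-s}M_s(\d x),\qquad t\in\Z .
\end{equation}
Here the $M_s$ are i.i.d.\ independently scattered random measures with
$\E\e^{\i\theta M_s(A)}=\e^{\Phi(A)V(\theta)}$, and
$$
V(\theta)=\log\E\e^{\i\theta W}=\i\mu\theta-\frac{\sigma^2\theta^2}{2}
+\int_\R\big(\e^{\i\theta y}-1-\i\theta y\1(|y|\le1)\big)\pi(\d y).
$$
Gaussian $W$ corresponds to the scheme of Robinson (1978) and Granger (1980), and stable $W$ to that of
Puplinskait\.e and Surgailis (2010). The continuous-time analogue is the supOU process of
Barndorff-Nielsen (2001).

The {\it disaggregation problem} is to estimate the density $\phi$ of $\Phi$ from $\X(1),\dots,\X(n)$.
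For Gaussian $W$, Leipus et al.\ (2006) estimated about $\log n$ moments of $\Phi$ from sample covariances
and inserted them into a Gegenbauer expansion. Celov et al.\ (2010) proved asymptotic normality of this
estimator. Philippe et al.\ (2014) showed that it remains consistent when $\E W^4<\infty$, and their
simulations showed little difference between Gaussian and Gamma noise. Other work uses the individual series
(Beran et al.\ (2010), Leipus et al.\ (2017)) or a parametric model (Stelzer et al.\ (2015)); see Leipus et al.\
(2014) for a survey. We know of no published lower bound for this problem, and of no nonparametric estimator
that covers infinite variance. The present paper finds how much information on $\phi$ survives aggregation,
and how this depends on $W$.

Throughout, $W$ is nondegenerate and, for some $0<\delta\le1$,
\begin{equation}\label{mom}
\int_{|y|>1}|y|^\delta\pi(\d y)<\infty,\qquad\mbox{so that}\quad |V(\theta)|\le C(|\theta|^\delta+\theta^2).
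\end{equation}
This covers all laws in the aggregation theorem of Philippe et al.\ (2014). We call $W$ {\it compound
Poisson} if $\sigma=0$ and $\pi(\R)<\infty$. Fix $r>0$, an open interval $I\subset\R$ and a nondegenerate
compact interval $J\subset I\cap[-1,1]$. Let $\cP$ be the class of probability densities on $(-1,1)$,
extended by zero, such that
\begin{equation}\label{class}
\|\phi\|_{C^r(I)}\le L,\qquad \E(1-|a|)^{-1-\delta}\le L,
\end{equation}
where $C^r$ is the H\"older space. We take $L$ so large that
$\phi_0(x)\propto\e^{-1/(1-x^2)}\1(|x|<1)$ satisfies (\ref{class}) with $L/2$. Both the global problem
$J=[-1,1]$ and local problems are included. So is long memory, since (\ref{class}) allows
$\phi(x)\sim C(1-x)^\beta$ with any $\beta>\delta$ when $I$ stays away from $1$. For a fixed $1\le p\le\infty$,
the minimax risk is
$$
{\cal R}_n:=\inf_{\widehat\phi_n}\ \sup_{\phi\in\cP}\ \E\|\widehat\phi_n-\phi\|_{L_p(J)} .
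$$

The answer depends on two functions of the L\'evy triplet,
$$
\Pi(y):=\pi(\{|u|>y\}),\qquad \Psi(T):=\sigma^2T^2+\int_\R\log(1+T^2y^2)\,\pi(\d y).
$$
With $\sup\emptyset=0$, put
\begin{equation}\label{H}
Y(\lambda):=\sup\{y>0:\Pi(y)\ge\e^{-\lambda}\},\qquad T(\lambda):=\Psi^{-1}(\lambda),\qquad
H(\lambda):=\max\{\lambda,\,Y(\lambda)T(\lambda)\}.
\end{equation}
The main results, Theorems \ref{upper} and \ref{lower}, state that if $W$ is not compound Poisson, then for
all large $n$
\begin{equation}\label{main}
c\,H(C\log n)^{-r}\ \le\ {\cal R}_n\ \le\ C\,H(c\log n)^{-r}.
\end{equation}
The upper bound holds for compound Poisson $W$ too. No regularity of $\pi$ is required.

The formula has a simple meaning. A jump of size $y$ adds $y(1,a,a^2,\dots)$ to the path, so that $a$ appears
as a slope. A sample of length $\e^\lambda$ contains jumps of size $Y(\lambda)$, and the surrounding noise can
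be deconvolved up to frequency about $T(\lambda)$. Slopes are therefore resolved to within
$1/(Y(\lambda)T(\lambda))$, whereas moments of $\Phi$ give the resolution $1/\lambda$. By (\ref{main}), nothing
improves on the better of these two methods. The following regimes result.
\begin{description}
\item[{\rm(i)}] For Gaussian $W$, ${\cal R}_n\asymp(\log n)^{-r}$. The logarithmic resolution in Leipus et al.\
(2006) is thus unavoidable in their setting.
\item[{\rm(ii)}] For tempered stable $W$ of index $0<\gamma<2$, ${\cal R}_n\asymp(\log n)^{-r(1+1/\gamma)}$.
The inverse Gaussian law has $\gamma=1/2$ and the normal inverse Gaussian law has $\gamma=1$.
\item[{\rm(iii)}] For Gamma $W$, $\log(1/{\cal R}_n)\asymp\sqrt{\log n}$. This is faster than any power of
$\log n$ and slower than any power of $n$.
\item[{\rm(iv)}] The risk decays polynomially if and only if $W$ is compound Poisson or $\Pi(y)\ge y^{-q}$
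for some $q$ and all large $y$ (Corollary \ref{dich}).
\end{description}
In case (iv), (\ref{main}) does not identify the exponent. Theorem \ref{power} does so for regularly varying
tails of index $\alpha>1$: the pointwise minimax risk is $n^{-r/(2r+1+\alpha)+o(1)}$. In particular, an
$\alpha$-stable aggregate is far more informative about $\phi$ than a Gaussian one.

Section 2 constructs the estimator from an identity that extends the covariance formula of Leipus et al.\
(2006) to all ID laws. The use of empirical characteristic functions follows the spectral method for
L\'evy and shot-noise processes (Neumann and Rei\ss\ (2009), Ilhe et al.\ (2015)). Section 3 proves the lower
bound by the standard two-point method with matched moments (Tsybakov (2009)). The difficulty is that the law
of the sample is not explicit and $\pi$ may be singular. We overcome it by a smoothness estimate for this law
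whose constant does not depend on $n$ (Lemma \ref{smooth}). Its proof integrates by parts in the
autoregressive coefficients, in the spirit of Bichteler et al.\ (1987) and Bally and Cl\'ement (2011), and uses
the sample compression argument of learning theory (Floyd and Warmuth (1995)). Section 4 treats regularly
varying tails.

Some questions remain. We prove no lower bound for compound Poisson $W$, and only the lower half of Theorem
\ref{power} for $\alpha\le1$. The estimators involve $W$ only through tuning constants, but a data-driven
choice of these constants is not discussed.

Below, $c$ and $C$ denote positive constants that may vary between occurrences. They may depend on $W$ and
$\cP$, but not on $n$, $\lambda$ or $\phi\in\cP$. We write $v_s(a):=(a^{t-s}\1(t\ge s))_t$, with $t$ running
over the set of times under consideration. We use the following immediate consequences of (\ref{mom}) and
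(\ref{H}), valid for large $\lambda$:
\begin{equation}\label{elem}
\Psi(\kappa T)\le\kappa^2\Psi(T)\ \ (\kappa\ge1),\qquad 1\le T(\lambda)\le\e^{C\lambda},\qquad
Y(\lambda)\le\e^{C\lambda}.
\end{equation}
If $\pi\ne0$, then $Y(\lambda)\ge c$. If $W$ is not compound Poisson, then $\Psi(T)/\log T\to\infty$ by Fatou's
lemma, that is, $\log T(\lambda)=o(\lambda)$.

\section{Estimation of the mixing density}

For $k\ge0$ let $\cT_k$ be the set $\{-1,0,k,k+1\}$, which has three elements if $k=0$. Let $f_k$ be the
characteristic function of $(\X(t))_{t\in\cT_k}$. Then
$$
\psi_k(\theta):=-\log|f_k(\theta)|=\sum_{s\in\Z}\E\,U(\theta\cdot v_s(a)),\qquad
U(u):=\frac{\sigma^2u^2}{2}+\int(1-\cos uy)\pi(\d y).
$$
Put $Q(\d y):=\sigma^2\delta_0(\d y)+y^2\pi(\d y)$. The {\it spectrum} of a Schwartz function is the support
of its Fourier transform. For a real even Schwartz function $g$ on $\R^{\cT_k}$ with compact spectrum, define
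$g^\sharp$ and $A_k(g)$ by
$$
(z_0z_k-z_{-1}z_{k+1})\,g(z)=\int g^\sharp(\theta)\cos(\theta\cdot z)\,\d\theta,\qquad
A_k(g):=-\int g^\sharp(\theta)\psi_k(\theta)\,\d\theta,
$$
where $g^\sharp$ is real and even.

\begin{prop}\label{ident}
We have $A_k(g)=\E\big[a^k\int g(yv_0(a))\,Q(\d y)\big]$.
\end{prop}

\noindent{\it Proof.} Let $q(z):=z_0z_k-z_{-1}z_{k+1}$ and $G:=qg$. By Fubini's theorem, for every vector $v$,
$$
-\int g^\sharp(\theta)U(\theta\cdot v)\d\theta
=\frac{\sigma^2}{2}(v\cdot\nabla)^2G(0)+\int\big(G(yv)-G(0)\big)\pi(\d y)=q(v)\int g(yv)Q(\d y).
$$
Now $q(v_s(a))=a^{k-2s}-a^{k-2s}=0$ for $s\le-1$, $q(v_0(a))=a^k$, and $q(v_s(a))=0$ for $s\ge1$. Sum over $s$
and take the expectation. \hfill$\Box$

\medskip
Formally, $g\equiv1$ gives the known relation
${\rm Cov}(\X(0),\X(k)-\X(k+2))={\rm Var}(W)\E a^k$. Other choices of $g$ remove the need for moments and
localize in $a$ and $y$. Define
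$$
\widehat f_k(\theta):=\frac1{n-k-2}\sum_{t=2}^{n-k-1}\exp\Big\{\i\sum_{j\in\cT_k}\theta_j\X(t+j)\Big\},\qquad
\widehat\psi_k:=\min\Big\{-\log|\widehat f_k|,\ \frac\delta8\log n\Big\},
$$
and let $\widehat A_k(g)$ be $A_k(g)$ with $\widehat\psi_k$ in place of $\psi_k$.

\begin{lemma}\label{emp}
There is $c>0$ such that, if $k\le\sqrt n$, $R\ge1$ and $\Psi(R)\le c\log n$, then
$$
\E\int_{|\theta|_\infty\le R}|\widehat\psi_k-\psi_k|\,\d\theta\le CR^5n^{-\delta/8}.
$$
\end{lemma}

\noindent{\it Proof.} Let $|\theta|_\infty\le R$. The function $\sqrt U$ is subadditive, and
$\sum_{j\ge0}(1\wedge u^2a^{2j})\le C(1-|a|)^{-1}\log(1+u^2)$. Hence
$$
\psi_k(\theta)\le4\sum_{t\in\cT_k}\sum_{j\ge0}\E U(\theta_ta^j)\le C\Psi(R)\le\frac\delta8\log n
$$
for small $c$. It follows that $|\widehat\psi_k-\psi_k|\le n^{\delta/8}|\widehat f_k-f_k|$.

Put $S_t:=\sum_{j\in\cT_k}\theta_j\X(t+j)$. For $t\ge2k+6$, let $S_t'$ be the part of $S_t$ coming from
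$M_s$, $s\le k+1$. The rest of $S_t$ is independent of $S_0$, so
$|{\rm Cov}(\e^{\i S_t},\e^{\i S_0})|\le2\E|\e^{\i S'_t}-1|$. By (\ref{mom}) and (\ref{class}),
$$
\E|\e^{\i S_t'}-1|^2\le2\sum_{s\le k+1}\E\Big|V\Big(\sum_j\theta_ja^{t+j-s}\Big)\Big|
\le CR^2\,\E\frac{|a|^{\delta t/2}}{1-|a|}\le CR^2t^{-\delta}.
$$
Therefore $\E|\widehat f_k(\theta)-f_k(\theta)|^2\le CRn^{-\delta/2}$, and the lemma follows. \hfill$\Box$

\begin{thm}\label{upper}
Let $W$ be nondegenerate and satisfy (\ref{mom}). There are estimators $\widehat\phi_n$ such that, for large $n$,
$$
\sup_{\phi\in\cP}\E\sup_{x\in J}|\widehat\phi_n(x)-\phi(x)|\le C\,H(c\log n)^{-r}.
$$
\end{thm}

\noindent{\it Proof.} Let $\lambda:=c\log n$, with $c$ small and chosen last, and let $h:=1/H(\lambda)$.
By (\ref{elem}), $h\ge\e^{-C\lambda}$. Fix two even Schwartz functions $\cK,\omega$ on $\R$ with spectra in $[-1,1]$.
The Fourier transform of $\cK$ equals $1$ near $0$, while $\omega>0$ and $\omega(0)=1$. (For $\omega$,
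convolve the square of a band-limited function with a Gaussian density.) Put
$\phi_\eta(x):=\eta^{-1}\int\cK((a-x)/\eta)\phi(a)\d a$. All moments of $\cK$ of positive order vanish and $\cK$
decays rapidly. Hence, for $0<\eta\le1$,
\begin{equation}\label{bias}
\sup_{x\in J}|\phi_\eta(x)-\phi(x)|+\Big|\int_{-2}^2\phi_\eta(x)\d x-1\Big|\le C\eta^r .
\end{equation}
We shall construct a statistic $\widehat p(x)$, a number $\cN>0$ and a probability measure $\nu$ on $(0,2h]$ with
\begin{equation}\label{goal}
\E\sup_{|x|\le2}\Big|\cN^{-1}\widehat p(x)-\int\phi_\eta(x)\nu(\d\eta)\Big|\le Ch^r .
\end{equation}
The estimator $\widehat\phi_n$ is then $\widehat p/\int_{-2}^2\widehat p$, truncated to $[0,L]$; it does not
involve $\cN$. For $u\in[0,L]$, the truncation of a ratio $A/B$ satisfies
\begin{equation}\label{ratio}
\big|\,((A/B)\vee0)\wedge L-u\,\big|\le2|A-u|+2L|B-1|,
\end{equation}
as one sees by considering $|B-1|\le1/2$ and $|B-1|>1/2$ separately. Thus (\ref{bias}) and (\ref{goal}) prove the
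theorem.

\smallskip
\noindent{\it Case $H(\lambda)=\lambda$.} Let $\epsilon:=\e^{-2\lambda}$ and
$g_k(z):=\omega(z_0)\prod_{t\in\cT_k\setminus\{0\}}\omega(\epsilon z_t)$. By Proposition \ref{ident},
uniformly in $k$,
$$
A_k(g_k)=\cN\,\E a^k+O(\epsilon),\qquad\cN:=\int\omega\,\d Q>0 .
$$
Write $h^{-1}\cK((a-x)/h)=\sum_k\kappa_k(x)a^k$. Since the spectrum of $\cK$ lies in $[-1,1]$, we have
$|\kappa_k(x)|\le C\lambda^{k+1}/k!$. With $m:=\lceil\e^2\lambda\rceil$, put
$\widehat p(x):=\sum_{k\le m}\kappa_k(x)\widehat A_k(g_k)$. The same sum with $A_k$ in place of $\widehat A_k$
equals $\cN\phi_h(x)+O(\lambda\e^{-\lambda})$. Moreover, $g_k^\sharp$ is supported in $|\theta|_\infty\le1$ and
bounded by $\e^{C\lambda}$. By Lemma \ref{emp} the random error is at most $\e^{C\lambda}n^{-\delta/8}$ in mean,
which is less than $h^r$ for small $c$. This gives (\ref{goal}) with $\nu=\delta_h$.

\smallskip
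\noindent{\it Case $H(\lambda)=Y(\lambda)T>\lambda$, where $T:=T(\lambda)$.} We have
$\Pi(Y(\lambda)/2)\ge\e^{-\lambda}$, and $\Pi(\e^{C\lambda})\le\e^{-\lambda}/2$ by (\ref{mom}). There are
$O(\lambda)$ dyadic intervals between these two points. Hence there is $Y$ with
$$
Y(\lambda)/2\le Y\le\e^{C\lambda},\qquad\pi(\{Y<|y|\le2Y\})\ge\e^{-2\lambda}.
$$
Let $\zeta(u):=1.1\,u\,\omega(\kappa u)$, with a fixed $\kappa\le1$ so small that $\zeta\ge1$ on $[1,2]$ and
$\zeta^2\le1/2$ on $[0,1/2]$. For an integer $m$ put $\chi:=\zeta^{2m}$ and
$$
g_x(z):=\omega\Big(\frac{z_{-1}}Y\Big)\chi\Big(\frac{z_0}Y\Big)\cK\Big(\frac{z_1-xz_0}{hY}\Big),\qquad
\widehat p(x):=\widehat A_0(g_x).
$$
By Proposition \ref{ident},
$$
A_0(g_x)=\int\chi(y/Y)\int\cK\Big(\frac{y(a-x)}{hY}\Big)\phi(a)\,\d a\,Q(\d y).
$$
For $y\neq0$ the inner integral equals $\eta\phi_\eta(x)$ with $\eta=hY/|y|$. So the region $|y|\ge Y/2$
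contributes $\cN\int\phi_\eta(x)\nu(\d\eta)$, where $\nu$ is a probability measure on $(0,2h]$ and
$$
\cN:=hY\int_{|y|\ge Y/2}\chi(y/Y)|y|\,\pi(\d y)\ge hY^2\e^{-2\lambda}\ge\e^{-C\lambda}.
$$
The last constant does not depend on $m$. The region $|y|<Y/2$ contributes at most $C2^{-m}(1+Y^2)$. This is less
than $\cN h^r$ if $m=\lceil C'\lambda\rceil$ with $C'$ large.

For $|x|\le2$, the function $g_x^\sharp$ is bounded by $\e^{C\lambda}$ and supported in $|\theta|_\infty\le R$, where
$$
R:=C\Big(1+\frac mY+\frac1{hY}\Big)\le CT .
$$
Here we used $\lambda<Y(\lambda)T$. By (\ref{elem}), $\Psi(R)\le C\lambda$. For small $c$, Lemma \ref{emp} applies and
gives $\E\sup_{|x|\le2}|\widehat A_0(g_x)-A_0(g_x)|\le\e^{C\lambda}n^{-\delta/8}\le\cN h^r$. This proves
(\ref{goal}) and the theorem. \hfill$\Box$

\section{Lower bound for the risk}

In this section $v_s(a)\in\R^n$ is indexed by $t=1,\dots,n$. We first show that a fixed amount of noise at scale
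$d$ gives the law of the sample one derivative, at cost $C/d$, whatever the value of $n$.

\begin{lemma}\label{smooth}
There are absolute constants $\rho\in(0,1)$, $\Lambda$ and $C_1$ with the following property. Let $\Phi$ be uniform
on $(-\rho,\rho)$, and suppose that for some $d>0$
\begin{equation}\label{mass}
\frac{\sigma^2}{d^2}+\int\Big(1\wedge\frac{y^2}{d^2}\Big)\pi(\d y)\ge\Lambda+2 .
\end{equation}
Then $Z=(\X(1),\dots,\X(n))$ satisfies $|\E\,\partial_{t_0}f(Z)|\le C_1d^{-1}\|f\|_\infty$ for all
$1\le t_0\le n$ and $f\in C_b^1(\R^n)$.
\end{lemma}

\noindent{\it Proof.} All constants in this proof are absolute. By scaling, let $d=1$. The assertion is preserved
when an independent vector is added to $Z$. If $\sigma\ge1$, the Gaussian component of $\X$ has spectral density at
least $1/(8\pi)$. It then has a white noise of variance $1/4$ as an independent summand, and the assertion is clear.
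Otherwise we discard independent summands and assume that $\sigma=0$, $\pi$ is finite and
$\int(1\wedge y^2)\pi(\d y)=\Lambda$. Up to a constant vector,
$$
Z=\sum_iy_iv_{s_i}(\rho b_i),\qquad b_i=F(\xi_i).
$$
Here $(s_i,y_i)$ is a Poisson process on $\Z\times\R$ with intensity (counting measure)$\,\times\,\pi$, the $\xi_i$ are
independent standard normal marks, and $F(\xi):=2\P(N(0,1)\le\xi)-1$. Thus $b_i$ is uniform on $(-1,1)$.

Let $A_i$ and $A_i'$ be the first two derivatives of $v_{s_i}(\rho F(\xi_i))$ in $\xi_i$. Put
$\eta_i:=1\wedge|y_i|$, $w(t):=\e^{-|t-t_0|}$, $w_i:=w(s_i)$, and
$$
\Gamma:=\sum_i\eta_i^2w_i^2A_iA_i^\top,\qquad
\|\theta\|:=\max_tw(t)^{5/4}|\theta_t|,\qquad\|z\|_*:=\sum_tw(t)^{-5/4}|z_t| .
$$
These two norms on $\R^n$ are dual. For small $\rho$,
\begin{equation}\label{Abd}
\|A_i\|_*+\|A_i'\|_*\le Cw_i^{-5/4}.
\end{equation}

\noindent{\it Step 1.} We show that, for suitable $\rho$ and $\Lambda$,
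\begin{equation}\label{coer}
m:=\inf_{\|\theta\|=1}\theta^\top\Gamma\theta\qquad\mbox{satisfies}\qquad\E m^{-6}\le C .
\end{equation}
Retain the $i$-th point with probability $\eta_i^2$, independently. Let $\Gamma'$ be the sum of $w_i^2A_iA_i^\top$
over the retained points, and define $m'$ from $\Gamma'$. Given the original points, $\Gamma'$ has conditional mean
$\Gamma$. By Jensen's inequality it suffices to prove (\ref{coer}) for $m'$. The retained pairs $(s_i,b_i)$ form
a Poisson process with mean $\Lambda$ points per unit time and uniform $b_i$.

Fix $t$ and an integer $g\ge1$. For $t-g\le s<t$ and $\theta=(\theta_j)_{t-g<j\le t+g}$ with $\theta_t=1$, put
$$
P_{s,\theta}(b):=\sum_{s<j\le t+g}(j-s)\theta_j\rho^{j-t}b^{j-s-1},\qquad\tau_g:=\tfrac12(8\e)^{-2g}.
$$
This polynomial has degree less than $D:=2g$, and one of its coefficients equals $t-s\ge1$. The set
$\{|b|\le1/2:|P_{s,\theta}(b)|\le\tau_g\}$ has Lebesgue measure at most $1/2$. Indeed, otherwise it contains $D+1$ points
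with gaps at least $1/(2D)$. Lagrange interpolation at these points then bounds every coefficient by
$$
\tau_g\sum_{j=0}^D\frac{2^D(2D)^D}{j!(D-j)!}\le\tau_g(8\e)^D=\frac12,
$$
a contradiction.

Consider the retained points with $t-g\le s_i<t$ and $|b_i|\le1/2$. Their expected number is $\mu_g:=\Lambda g/2$.
Let $B(t,g)$ be the event that some $\theta$ with $\theta_t=1$ satisfies $|P_{s_i,\theta}(b_i)|\le\tau_g$ at all these
points. On this event such $\theta$ form a nonempty closed polyhedron in an affine space of dimension less than $2g$.
By the Kuhn--Tucker conditions and Carath\'eodory's theorem, its element of least Euclidean norm is unchanged if
only the constraints from some $j\le2g$ of the points are kept. For any fixed $\theta$, the points violating the
constraint have intensity at least $\mu_g/2$. The multivariate Mecke formula (Last and Penrose (2017, Ch.~4)) gives
\begin{equation}\label{compr}
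\P(B(t,g))\le\sum_{j\le2g}\frac{\mu_g^j}{j!}\,\e^{-\mu_g/2}\le4^{2g}\e^{-\mu_g/4}=(16\e^{-\Lambda/8})^g .
\end{equation}
Let $g_t$ be the least $g$ for which $B(t,g)$ fails.

Take a nonzero $\theta\in\R^n$, extended by zeros. Let $t$ attain the maximum in $\|\theta\|$, and normalize so that
$\theta_t=1$. Then $|\theta_j|\le\e^{2|j-t|}$ for all $j$. With $g=g_t$, there is a retained point with
$t-g\le s_i<t$, $|b_i|\le1/2$ and $|P_{s_i,\theta}(b_i)|>\tau_g$. Direct differentiation gives
$$
A_i\cdot\theta=\rho^{t-s_i}F'(\xi_i)\big(P_{s_i,\theta}(b_i)+E\big),\qquad|E|\le\sum_{k>g}(k+g)(\e^2\rho)^k .
$$
Fix $\rho$ so small that the last sum is at most $\tau_g/2$ for all $g\ge1$. Since $F'(\xi_i)\ge c$ and
$w_i\ge\e^{-g}w(t)$, we obtain
$$
\theta^\top\Gamma'\theta\ge w(t)^2\e^{-C_2g_t}=w(t)^{-1/2}\e^{-C_2g_t}\|\theta\|^2,
$$
where $C_2$ does not depend on $\Lambda$. Hence $(m')^{-6}\le\sum_tw(t)^3\e^{6C_2g_t}$. For $\Lambda$ large,
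(\ref{compr}) now implies (\ref{coer}).

\smallskip
\noindent{\it Step 2.} Fix $R,\tau>0$, and restrict $i,j$ to the finitely many points with $-R\le s_i\le n$. Let
$\Gamma_1$ be $\tau\,{\rm Id}$ plus the corresponding part of $\Gamma$. Define $m_1\ge\tau$ from $\Gamma_1$ as in
(\ref{coer}). By duality,
\begin{equation}\label{dual}
\|\Gamma_1^{-1}z\|\le\|z\|_*/m_1,\qquad
\sum_i\eta_i^2w_i^2(A_i^\top\Gamma_1^{-1}z)^2\le z^\top\Gamma_1^{-1}z\le\|z\|_*^2/m_1 .
\end{equation}
Let $e_{t_0}$ be the coordinate vector, $\theta:=\Gamma_1^{-1}e_{t_0}$ and
$u_i:=(\eta_i^2/y_i)w_i^2A_i\cdot\theta$. Then $\sum_iu_i\,\partial Z/\partial\xi_i=e_{t_0}-\tau\theta$. Gaussian
integration by parts in the $\xi_i$, conditionally on everything else, yields
\begin{equation}\label{ibp}
\E\,\partial_{t_0}f(Z)=\E[f(Z)\Xi]+\tau\E[\theta\cdot\nabla f(Z)],\qquad
\E\Xi^2=\E\sum_iu_i^2+\E\sum_{i,j}\partial_ju_i\,\partial_iu_j ,
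\end{equation}
where $\partial_j=\partial/\partial\xi_j$ and $\Xi:=\sum_i(\xi_iu_i-\partial_iu_i)$; see Nualart (2006, Sec.~1.3).

By (\ref{dual}) and $|\eta_i^2/y_i|\le\eta_i$, we have $\|\theta\|\le1/m_1$ and $\sum_iu_i^2\le1/m_1$. Next,
$$
\partial_ju_i=\frac{\eta_i^2}{y_i}w_i^2\big(\1(i=j)A_i'\cdot\theta-A_i^\top\Gamma_1^{-1}z_j\big),\qquad
z_j:=\eta_j^2w_j^2\big(A_j'(A_j\cdot\theta)+A_j(A_j'\cdot\theta)\big).
$$
By (\ref{Abd}), $\|z_j\|_*\le C\eta_j^2w_j^{-1/2}/m_1$. The last sum in (\ref{ibp}) is unchanged if $\partial_ju_i$
is replaced by $w_i^{-1}w_j\partial_ju_i$. By the Cauchy--Schwarz inequality and (\ref{dual}), it is therefore at most
$$
\sum_{i,j}\big(w_i^{-1}w_j\partial_ju_i\big)^2
\le C\sum_j\Big(\frac{\eta_j^2w_j^{3/2}}{m_1^2}+\frac{\eta_j^4w_j}{m_1^3}\Big)\le C(1+m_1^{-3})S .
$$
Here $S$ is the sum of $\eta_j^2w_j$ over all points of the Poisson process, and $\E S^2\le C$.

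As $R\to\infty$, $m_1$ converges to a limit that is at least $m$. By dominated convergence and (\ref{coer}),
$\limsup_R\E\Xi^2\le C\,\E[(1+m^{-3})(1+S)]\le C$. In the same limit, the second term in the first formula of
(\ref{ibp}) is at most $\tau\,\E m^{-1}$ times a constant depending on $n$ and $f$. Let $\tau\to0$. \hfill$\Box$

\medskip
We now define the alternatives. Fix a nondegenerate compact interval $J'$ in the interior of $J$, a nonzero
nonnegative $\beta\in C_c^\infty(0,1)$, and a small $\vep_0>0$. Given $\lambda$ and $Y\ge1$, put
\begin{equation}\label{hdef}
T:=T(\lambda),\qquad K:=\lceil\lambda\rceil,\qquad h:=\vep_0/\max\{\lambda,YT\},
\end{equation}
$$
b_u(a):=\vep_0h^r2^{-K}\sum_{j=0}^K(-1)^j\binom Kj\beta\Big(\frac{a-u}h-j\Big).
$$
The function $b_u$ is supported in $[u,u+\ell]$, where $\ell:=(K+1)h\le3\vep_0$. Being a $K$-th difference, it is
orthogonal to all polynomials of degree less than $K$. For an integer $N_1\ge1$ such that
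$[u,u+N_1h+\ell]\subset J'$, let
\begin{equation}\label{bdef}
b(a):=\sum_{l=0}^{N_1-1}(-1)^lb_{u+lh}(a)=\vep_0h^r\sum_j(-1)^jp_j\,\beta\Big(\frac{a-u}h-j\Big).
\end{equation}
Here $p_j=\P(0\le j-B<N_1)$ with $B$ binomial$(K,1/2)$, so that $0\le p_j\le1$ and $\sum_jp_j=N_1$. The bumps have
disjoint supports, hence $\|b\|_{C^r}\le C\vep_0$. For small $\vep_0$ we get $\phi_1:=\phi_0+b\in\cP$ and
$\phi_1\ge\phi_0/2$. Write $\P_\phi^n$ for the law of the sample.

\begin{prop}\label{TV}
Suppose that $W$ is not compound Poisson. If $\vep_0$ is small enough, then for all large $\lambda$, all $Y\ge1$ and
all $n$,
$$
\|\P^n_{\phi_1}-\P^n_{\phi_0}\|_{\rm TV}\le C\big(n\Pi(Y)\|b\|_2^2\big)^{1/2}+Cn\e^{-c\lambda}+C\e^{-cn}.
$$
\end{prop}

\noindent{\it Proof.} {\it Step 1: large jumps.} Start from $\phi_0$, and change it to $\phi_1$ only for the jumps of
$M_s$, $|s|\le n$, of absolute size greater than $Y$. These jumps form a Poisson process and are not compensated. The
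Kullback--Leibler divergence between the two Poisson laws is at most $(2n+1)\Pi(Y)\int b^2/\phi_0$. By Pinsker's
inequality this change accounts for the first term of the bound.

For $0\le\tau\le1$, let $X_\tau\in\R^n$ be the sample in which these jumps have mixing density $\phi_1$ and all other
components of the $M_s$ have mixing density $\phi_0+\tau b$. It remains to bound $|\E f(X_1)-\E f(X_0)|$ for Schwartz
functions $f$ with $\|f\|_\infty\le1$.

\smallskip
\noindent{\it Step 2: smoothing.} All these mixing densities exceed $3c_0$ times the uniform density on
$(-\rho,\rho)$, for some $c_0>0$. So $X_\tau$ is distributed as $X_\tau'+Z_1+Z_2+Z_3$ with independent terms, where
each $Z_i$ is as in Lemma \ref{smooth} with characteristics $(c_0\sigma^2,c_0\pi)$. Since $W$ is not compound
Poisson, $Z_2$ and $Z_3$ satisfy (\ref{mass}) for some fixed $d$.

We split $Z_1$ further. Consider the finite measure and the function
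$$
\nu(\d y):=\sigma^2T^2\delta_0(\d y)+(1\wedge T^2y^2)\pi(\d y),\qquad l(y):=1+\log(1\vee T|y|).
$$
Then $\lambda=\Psi(T)\le2\int l\,\d\nu$. In decreasing order of $|y|$, and splitting atoms if necessary, cut $\nu$
into $N$ pieces of mass $\Lambda_1:=(\Lambda+2)/c_0$ and a remainder of smaller mass. Let $d_i$ be the larger of
$1/T$ and the infimum of $|y|$ on the $i$-th piece. The pieces define independent summands of $Z_1$, and the $i$-th
summand satisfies (\ref{mass}) with $d=d_i$.

On the piece that follows the $i$-th one (the remainder, if $i=N$) we have $l\le\log(\e d_iT)$. The first piece (the
remainder, if $N=0$) contributes at most $\Lambda_1\log(\e T)+C=o(\lambda)$ to $\int l\,\d\nu$. Therefore
\begin{equation}\label{gain}
d_i\ge1/T,\qquad\sum_{i=1}^N\log(\e d_iT)\ge\frac{\lambda}{4\Lambda_1}.
\end{equation}
Put $F(z):=\E f(z+Z_1+Z_2+Z_3)$, and apply Lemma \ref{smooth} once for each derivative, each time with a different
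summand. For $0\le j\le N$ and $0\le k\le2$, every partial derivative of order $j+k$ satisfies
\begin{equation}\label{der}
\|\partial^{j+k}F\|_\infty\le C\prod_{i\le j}(C_1/d_i).
\end{equation}

\noindent{\it Step 3: interpolation.} The log-characteristic function of $X_\tau$ is affine in $\tau$. By Fourier
inversion and (\ref{mom}),
\begin{equation}\label{interp}
\frac{\d}{\d\tau}\E f(X_\tau)=\sum_{s\le n}\E\int b(a)\,\cL_{s,a}F(X_\tau')\,\d a .
\end{equation}
Here, with $v=v_s(a)$,
\begin{align*}
\cL_{s,a}F(z):={}&\mu\,v\cdot\nabla F(z)+\frac{\sigma^2}2(v\cdot\nabla)^2F(z)
+\int_{|y|\le1}y^2\int_0^1(1-q)(v\cdot\nabla)^2F(z+qyv)\,\d q\,\pi(\d y)\\
&+\int_{|y|>1}\big(F(z+yv)-F(z)\big)\pi(\d y),
\end{align*}
and the last integral is restricted to $|y|\le Y$ when $|s|\le n$.

For $s<-n$ and $a\in J'$ we have $|v_s(a)|_1\le C\e^{-c|s|}$. By (\ref{der}) and (\ref{mom}),
$|\cL_{s,a}F|\le C\e^{-c\delta|s|}$, so these $s$ contribute $O(\e^{-cn})$ to (\ref{interp}). For $|s|\le n$, the
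function $a\mapsto\cL_{s,a}F(z)$ is a mixture, of bounded total mass, of functions
$$
G(a):=(v_s(a)\cdot\nabla)^kF(z+yv_s(a)),\qquad k\in\{0,1,2\},\quad|y|\le Y .
$$
Since $\sum_l\|b_{u+lh}\|_1\le C$, it suffices to show that, whenever $[u,u+\ell]\subset J'$,
\begin{equation}\label{canc}
\Big|\int b_u(a)G(a)\,\d a\Big|\le C\e^{-c\lambda}\|b_u\|_1 .
\end{equation}

\noindent{\it Step 4: cancellation.} For small $\vep_0$, the complex disc $|a-u|\le3\ell$ lies in a fixed compact
subset of the open unit disc. On it $|v_s(a)|_1\le C$, and $\Delta(a):=y(v_s(a)-v_s(u))$ satisfies
$|\Delta(a)|_1\le CY\ell$. Both bounds are uniform in $s$ and $n$. By (\ref{hdef}), $Y\ell T\le3\vep_0\lambda$. Define
the polynomial in $a$
$$
G_N(a):=\sum_{j<N}\frac1{j!}(\Delta(a)\cdot\nabla)^j(v_s(a)\cdot\nabla)^kF\big(z+yv_s(u)\big).
$$
For real $a\in[u,u+\ell]$, Taylor's formula, (\ref{der}) and (\ref{gain}) give
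$$
|G(a)-G_N(a)|\le C\frac{(CY\ell T)^N}{N!}\prod_{i\le N}\frac1{\e d_iT}
\le C\exp\Big\{C\vep_0\lambda-\frac\lambda{4\Lambda_1}\Big\}.
$$
On the complex disc, (\ref{der}) and $d_i\ge1/T$ give $|G_N|\le C\e^{CY\ell T}\le C\e^{C\vep_0\lambda}$. By Cauchy's
estimates, $G_N$ differs on $[u,u+\ell]$ from a polynomial of degree less than $K$ by at most
$C3^{-K}\e^{C\vep_0\lambda}$. The function $b_u$ is orthogonal to that polynomial. The constants in the exponents do
not depend on $\vep_0$, so (\ref{canc}) holds for small $\vep_0$. \hfill$\Box$

\begin{thm}\label{lower}
Let $W$ satisfy (\ref{mom}) and not be compound Poisson. Then, for large $n$ and even if $W$ is known,
$$
\inf_{\widehat\phi_n}\sup_{\phi\in\cP}\E\|\widehat\phi_n-\phi\|_{L_1(J)}\ge c\,H(C\log n)^{-r}.
$$
Together with Theorem \ref{upper}, this proves (\ref{main}).
\end{thm}

\noindent{\it Proof.} Take $\lambda=C\log n$ and $Y=1\vee2Y(\lambda)$, so that $\Pi(Y)\le\e^{-\lambda}$. For large $C$
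the bound in Proposition \ref{TV} tends to $0$. We have $\max\{\lambda,YT\}\le CH(\lambda)$, because
$Y(\lambda)\ge c$ if $\pi\neq0$, and $T=\sqrt\lambda/\sigma$ if $\pi=0$. Choose $N_1\asymp1/h$ in (\ref{bdef}). Then
$\|\phi_1-\phi_0\|_{L_1(J)}\ge ch^r\ge cH(\lambda)^{-r}$. Finally, apply Le Cam's inequality: the maximal risk over
two hypotheses is at least a quarter of their distance times $1-\|\P^n_{\phi_1}-\P^n_{\phi_0}\|_{\rm TV}$.
\hfill$\Box$

\begin{cor}\label{dich}
Let $W$ be nondegenerate and satisfy (\ref{mom}). Then ${\cal R}_n=O(n^{-\kappa})$ for some $\kappa>0$ if and only if
$W$ is compound Poisson or $\Pi(y)\ge y^{-q}$ for some $q>0$ and all large $y$. If $W$ has all moments and is not
compound Poisson, then ${\cal R}_n\ge n^{-o(1)}$.
\end{cor}

\noindent{\it Proof.} For compound Poisson $W$ we have $\Psi(T)=O(\log T)$. Hence $H(\lambda)\ge\e^{c\lambda}$, and
Theorem \ref{upper} applies. Otherwise $\log T(\lambda)=o(\lambda)$. By (\ref{main}), a polynomial rate is then
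equivalent to $Y(\lambda)\ge\e^{c\lambda}$ for large $\lambda$, which is the stated condition on $\Pi$. If all moments
are finite, then $\log^+Y(\lambda)=o(\lambda)$. \hfill$\Box$

\begin{rem}{\rm
Cases (i)--(iii) of the Introduction follow from (\ref{main}) and the table below. By a tempered stable law we mean
that $\sigma=0$, $\Pi(y)\asymp y^{-\gamma}$ as $y\to0$, and $-\log\Pi(y)\asymp y$ as $y\to\infty$. The entries are
orders of magnitude.
\begin{center}
\begin{tabular}{lccc}
$W$ & $Y(\lambda)$ & $\Psi(T)$ & $H(\lambda)$\\ \hline
Gaussian & $0$ & $T^2$ & $\lambda$\\
Gaussian plus compound Poisson, normal jumps & $\lambda^{1/2}$ & $T^2$ & $\lambda$\\
Gaussian plus compound Poisson, exponential jumps & $\lambda$ & $T^2$ & $\lambda^{3/2}$\\
tempered stable of index $\gamma$ & $\lambda$ & $T^\gamma$ & $\lambda^{1+1/\gamma}$\\
Gamma, variance Gamma & $\lambda$ & $\log^2T$ & $\exp\{\Theta(\sqrt\lambda)\}$
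\end{tabular}
\end{center}
The second line shows that the presence of jumps does not by itself improve the rate.}
\end{rem}

\section{Disaggregation under regularly varying tails}

\begin{thm}\label{power}
Suppose that $W$ is not compound Poisson and that $\Pi$ is regularly varying at infinity with index $-\alpha$,
$\alpha>1$. Let $x_0$ be an interior point of $J$. Then
$$
\inf_{\widehat\phi_n}\sup_{\phi\in\cP}\E|\widehat\phi_n(x_0)-\phi(x_0)|=n^{-r/(2r+1+\alpha)+o(1)} .
$$
The lower bound holds for every $\alpha>0$.
\end{thm}

\begin{rem}{\rm
The theorem covers $\alpha$-stable laws, $1<\alpha<2$, and also laws with any finite number of moments. Long memory
does not affect the exponent. Heuristically, bandwidth $h$ requires jumps larger than $1/h$. There are about
$nh^\alpha$ of them, and balancing $h^r$ against $(nh^{1+\alpha})^{-1/2}$ gives the rate.}
\end{rem}

\noindent{\it Proof of the lower bound.} Fix $\vep>0$. In Proposition \ref{TV} take $\lambda=C\log n$,
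$Y=n^{\vep+1/(2r+1+\alpha)}$, $N_1=1$, and $J'$ a neighbourhood of $x_0$. Since $T(\lambda)=n^{o(1)}$, we have
$h=Y^{-1}n^{o(1)}$. Choose $u$ so that the central bump of $b$ has its extremum at $x_0$. Then
$|b(x_0)|\ge ch^rK^{-1/2}$ and $n\Pi(Y)\|b\|_2^2\le Cn\Pi(Y)h^{2r+1}\to0$. Apply Le Cam's inequality and let
$\vep\to0$.

\medskip
\noindent{\it Proof of the upper bound.} Fix $0<\vep<1/(4\alpha)$ and integers $m,M\ge1+3/\vep$. Constants may depend on
these. Put
$$
h:=n^{-1/(2r+1+\alpha)},\qquad Y:=n^\vep/h,\qquad\ell:=\lceil n^\vep\rceil .
$$

\noindent{\it Step 1: isolating new jumps.} Let $B$ be the backward shift. The process $D:=(1-B^2)^m\X$ has the form
(\ref{mix}) with $a^j$ replaced by the coefficient $q_j(a)$ of $z^j$ in $(1-z^2)^m/(1-az)$. We have $q_0=1$, $q_1=a$,
$|q_j|\le2^m$, and $q_j=a^{j-2m}(a^2-1)^m$ for $j\ge2m$. In particular $|q_j|\le C(1+j)^{-m}$.

Let $\xi_t:=(D(t+i))_{-2m\le i\le1}$. Its L\'evy measure $\nu$ is the sum over $j\ge-1$ of the images of
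$\pi\times\Phi$ under $(y,a)\mapsto z=(yq_{j+i}(a))_i$, where $q_j=0$ for $j<0$. Hence
\begin{equation}\label{nub}
\int(|z|^2\wedge|z|)\,\nu(\d z)\le C,\qquad\nu(|z|>\kappa Y)\le C\Pi(Y)
\end{equation}
for each fixed $\kappa>0$. The second bound follows from Potter's inequality for regularly varying functions. For $j=-1$
we have $z_0=0$. For $j\ge1$ we have $|z_0|\le2^m\max_{i<0}|z_i|$, since $z_{-j}=y$ if $j\le2m$ and $z_0=az_{-1}$ if
$j>2m$. Consequently,
\begin{equation}\label{fresh}
|z_0|>2^m\max_{i<0}|z_i|\quad\mbox{implies}\quad j=0\ \mbox{ and }\ z=(0,\dots,0,y,ya).
\end{equation}
Choose smooth functions $\chi,\omega,\cK$ as follows. The function $\chi\ge0$ is supported in $\{1/2\le|u|\le3\}$ and equals
$1$ on $\{1\le|u|\le2\}$. The function $\omega$ is supported in $\{|u|\le2^{-m-3}\}$ and $\omega(0)=1$. The kernel $\cK$ is
supported in $[-1,1]$, has integral $1$, and its moments of orders $1,\dots,\lceil r\rceil$ vanish. Put
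$$
g_0(z):=\chi(z_0/Y)\prod_{i<0}\omega(z_i/Y),\qquad g_1(z):=g_0(z)\,\cK\Big(\frac{z_1/z_0-x_0}h\Big).
$$
By (\ref{fresh}),
\begin{equation}\label{means}
\cN:=\int g_0\,\d\nu=\int\chi(y/Y)\pi(\d y)\asymp\Pi(Y),\qquad\int g_1\,\d\nu=\cN h\big(\phi(x_0)+O(h^r)\big).
\end{equation}

\noindent{\it Step 2: removing the noise.} We express $\int g\,\d\nu$, for $g\in\{g_0,g_1\}$, through convolution powers
of the law of $\xi_0$. A related inversion for compound Poisson laws appears in Duval (2013). Let $\xi(\tau)$ be the L\'evy
process with $\xi(1)$ distributed as $\xi_0$, and let $\cL$ be its generator. By (\ref{nub}),
$\|\cL f\|_\infty\le C(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty)$. The derivatives of $g$ of order $j$ are
$O((hY)^{-j})=O(n^{-\vep j})$. So $G(\tau):=\E g(\xi(\tau))$ satisfies $G(0)=0$, $G'(0)=\int g\,\d\nu$ and
$|G^{(M+1)}|\le\|\cL^{M+1}g\|_\infty\le Cn^{-3}$. The forward difference formula, which is exact for polynomials of
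degree $M$, gives
\begin{equation}\label{rich}
\int g\,\d\nu=\sum_{k=1}^M\frac{(-1)^{k-1}}k\binom Mk G(k)+O(n^{-3}).
\end{equation}
Estimate $G(k)$ by the average $\widehat G(k)$ of $g(\xi_t+\xi_{t+2\ell}+\dots+\xi_{t+2(k-1)\ell})$ over
$\lfloor n/2\rfloor$ consecutive values of $t$ for which it is observed.

Replacing $q_j$ by $0$ for $j>\ell$ changes $\xi_t$ by at most $C\ell^{1-m}\le Cn^{-3}$ in $L_1$, because
$\E|W|<\infty$. After this replacement, the $k$ vectors in each sum are independent and the terms of the average are
$C\ell$-dependent. Since $g$ is bounded and Lipschitz,
\begin{equation}\label{var}
\E|\widehat G(k)-G(k)|\le C\big(\ell n^{-1}\P(\xi(k)\in{\rm supp}\,g)\big)^{1/2}+Cn^{-3/2}.
\end{equation}

\noindent{\it Step 3: the variance.} Fix $k\le M$, and write $\xi:=\xi(k)$ and $S_i:={\rm supp}\,g_i$. We claim that
\begin{equation}\label{tube}
\P(\xi\in S_0)\le C\Pi(Y),\qquad\P(\xi\in S_1)\le Ch\Pi(Y).
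\end{equation}
Let $\kappa>0$ be small, and let $\xi'$ be $\xi$ with all jumps of norm greater than $\kappa Y$ removed. For
$u:=(\log Y)/(2\kappa Y)$, (\ref{nub}) shows that the coordinate $\xi_0'$ satisfies
$\log\E\e^{\pm u\xi'_0}\le Cu\e^{u\kappa Y}\le C$. Hence, for small $\kappa$,
$$
\P(|\xi_0'|\ge Y/2)\le CY^{-1/(4\kappa)}\le Ch\Pi(Y).
$$
Together with (\ref{nub}), this proves the first bound in (\ref{tube}). By the Mecke formula, the second bound reduces to
$$
\E\,\nu\big(\{|z|>\kappa Y\}\cap(S_1-\xi)\big)\le Ch\Pi(Y).
$$
We have $\E|\xi|\le C$ and $1/Y\le h$. So the event $|\xi|>\kappa Y$ contributes at most
$C\Pi(Y)/Y\le Ch\Pi(Y)$. Let now $|\xi|\le\kappa Y$ with $\kappa<2^{-m-3}$. Any $z\in S_1-\xi$ has $|z_0|\ge Y/4$ and
$\max_{i<0}|z_i|<2^{-m-2}Y$. By (\ref{fresh}), up to a $\nu$-null set, $z=(0,\dots,0,y,ya)$ with $|y|\ge Y/4$ and
$|a-x_0|\le C(h+|\xi|/Y)$. For small $\kappa$ these $a$ lie in $I$, where $\phi\le L$. The measure of such $z$ is thus
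at most $C\Pi(Y)(h+|\xi|/Y)$, and (\ref{tube}) follows.

\smallskip
\noindent{\it Step 4: conclusion.} Let $\widehat I_0$ and $\widehat I_1$ be the estimates of $\int g_0\,\d\nu$ and
$\int g_1\,\d\nu$ obtained by putting $\widehat G$ in the sum in (\ref{rich}). We have
$h\Pi(Y)=h^{1+\alpha}n^{-\alpha\vep+o(1)}$ and $nh^{1+\alpha}=h^{-2r}$. By (\ref{means})--(\ref{tube}), uniformly in
$\phi\in\cP$,
$$
\E\Big|\frac{\widehat I_1}{\cN h}-\phi(x_0)\Big|+\E\Big|\frac{\widehat I_0}{\cN}-1\Big|
\le h^rn^{(1+\alpha)\vep/2+o(1)} .
$$
By (\ref{ratio}), the estimator $\widehat I_1/(h\widehat I_0)$, truncated to $[0,L]$, obeys the same bound. Since $\vep$
is arbitrary, the theorem is proved. \hfill$\Box$

\section*{References}
\small
\begin{description}
\itemsep -.04cm
\item {\sc Bally, V. and Cl\'ement, E.} (2011). Integration by parts formula and applications to equations with jumps.
{\em Probab. Th. Rel. Fields} {\bf 151}, 613--657.
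\item {\sc Barndorff-Nielsen, O.E.} (2001). Superposition of Ornstein--Uhlenbeck type processes.
{\em Theory Probab. Appl.} {\bf 45}, 175--194.
\item {\sc Beran, J., Sch\"utzner, M. and Ghosh, S.} (2010). From short to long memory: aggregation and estimation.
{\em Comput. Stat. Data Anal.} {\bf 54}, 2432--2442.
\item {\sc Bichteler, K., Gravereaux, J.-B. and Jacod, J.} (1987). {\em Malliavin Calculus for Processes with Jumps.}
Gordon and Breach, New York.
\item {\sc Celov, D., Leipus, R. and Philippe, A.} (2010). Asymptotic normality of the mixture density estimator in a
disaggregation scheme. {\em J. Nonparametric Statist.} {\bf 22}, 425--442.
\item {\sc Duval, C.} (2013). Density estimation for compound Poisson processes from discrete data.
{\em Stoch. Proc. Appl.} {\bf 123}, 3963--3986.
\item {\sc Floyd, S. and Warmuth, M.} (1995). Sample compression, learnability, and the Vapnik--Chervonenkis dimension.
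{\em Machine Learning} {\bf 21}, 269--304.
\item {\sc Granger, C.W.J.} (1980). Long memory relationships and the aggregation of dynamic models.
{\em J. Econometrics} {\bf 14}, 227--238.
\item {\sc Ilhe, P., Moulines, E., Roueff, F. and Souloumiac, A.} (2015). Nonparametric estimation of mark's distribution
of an exponential shot-noise process. arXiv:1506.08047.
\item {\sc Last, G. and Penrose, M.} (2017). {\em Lectures on the Poisson Process.} Cambridge Univ. Press, Cambridge.
\item {\sc Leipus, R., Oppenheim, G., Philippe, A. and Viano, M.-C.} (2006). Orthogonal series density estimation in a
disaggregation scheme. {\em J. Statist. Plan. Inf.} {\bf 136}, 2547--2571.
\item {\sc Leipus, R., Philippe, A., Pilipauskait\.e, V. and Surgailis, D.} (2017). Nonparametric estimation of the
distribution of the autoregressive coefficient from panel random-coefficient AR(1) data.
{\em J. Multivariate Anal.} {\bf 153}, 121--135.
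\item {\sc Leipus, R., Philippe, A., Puplinskait\.e, D. and Surgailis, D.} (2014). Aggregation and long memory: recent
developments. arXiv:1306.3301.
\item {\sc Neumann, M.H. and Rei\ss, M.} (2009). Nonparametric estimation for L\'evy processes from low-frequency
observations. {\em Bernoulli} {\bf 15}, 223--248.
\item {\sc Nualart, D.} (2006). {\em The Malliavin Calculus and Related Topics}, 2nd ed. Springer, Berlin.
\item {\sc Philippe, A., Puplinskait\.e, D. and Surgailis, D.} (2014). Contemporaneous aggregation of triangular array of
random-coefficient AR(1) processes. {\em J. Time Ser. Anal.} {\bf 35}, 16--39. arXiv:1302.4815.
\item {\sc Puplinskait\.e, D. and Surgailis, D.} (2010). Aggregation of a random-coefficient AR(1) process with infinite
variance and idiosyncratic innovations. {\em Adv. Appl. Probab.} {\bf 42}, 509--527.
\item {\sc Robinson, P.} (1978). Statistical inference for a random coefficient autoregressive model.
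{\em Scand. J. Statist.} {\bf 5}, 163--168.
\item {\sc Stelzer, R., Tosstorff, T. and Wittlinger, M.} (2015). Moment based estimation of supOU processes and a related
stochastic volatility model. arXiv:1305.1470.
\item {\sc Tsybakov, A.B.} (2009). {\em Introduction to Nonparametric Estimation.} Springer, New York.
\end{description}

\end{document}
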